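\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\Q{{\mathbb Q}} \def\C{{\mathbb C}} \def\Z{{\mathbb Z}}
\def\P{{\mathbb P}} \def\A{{\mathbb A}} \def\Gm{{\mathbb G}_m}
\def\cA{{\cal A}} \def\cE{{\cal E}} \def\cH{{\cal H}}
\def\cK{{\cal K}} \def\cO{{\cal O}} \def\cZ{{\cal Z}}
\def\Res{{\rm Res}} \def\Gr{{\rm Gr}}
\begin{document}

\centerline{\Large\bf Calabi-Yau Origin of Automorphic Black Hole Entropy}
\vskip .4truein
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\begin{quote}
The entropy of dyons in the CHL$_N$ models is governed by a Siegel form
$\Phi^{(N)}$, lifted from a classical cusp form $f^{(N)}$. These forms have
been traced to elliptic curves by operations on $q$-series. Here they are
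identified directly as holomorphic volume forms. For every $2\le N\le 8$ the
form $f^{(N)}$ is the volume form of a smooth projective Calabi-Yau manifold
over $\Q$. This gives smooth models, of dimensions seven and five, for the
newforms $\eta(\tau)^8\eta(2\tau)^8$ and $\eta(\tau)^6\eta(3\tau)^6$. For
$N=1,2,3$, which are all the cuspidal cases, the Siegel form itself is the
volume form of an explicit Calabi-Yau variety with canonical singularities, of
dimension $17,9,5$. The associated Galois representations are determined, and
the Gauss-Bonnet entropy is expressed through the Ricci-flat volume.
\end{quote}

\tableofcontents

\section{Introduction}

Two modular objects control the black holes of the CHL$_N$ models,
$1\le N\le 8$. A cusp form $f^{(N)}$ of weight $w+2$ determines the
Gauss-Bonnet coupling. Its Maa\ss-Skoruppa lift $\Phi^{(N)}$, of genus two and
weight $w$, determines the microscopic degeneracies \cite{dvv,js,gk}.

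The question of their geometric origin was raised in \cite{cs,rs}. The answer
given there writes the root $f^{(N)}$ in terms of the weight two form of an
elliptic curve. For $N=4,7,8$ this uses Hecke characters. For the other $N$ it
uses an identity $f^{(N)}(q)=f_2(q^{1/m})^m$. The Siegel form is reached from
the curve only through the lift. A direct motivic interpretation is discussed
in the last section of \cite{rs}, where the weights are found to be too large,
in most models, for the compactification manifold.

The purpose of this paper is to construct varieties that carry both kinds of
forms directly. A {\it Calabi-Yau variety} will be a normal projective variety
$V$ with canonical singularities, trivial canonical bundle, and
$H^i(V,\cO_V)=0$ for $0<i<d=\dim V$. Let $g$ be a newform of weight $d+1$ with
rational coefficients and $\ell$-adic representations $\rho_g$. Consider, on a
resolution of $V/\Q$, the smallest rational Hodge substructure $T\subset H^d$
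that contains $H^{d,0}$. We say that $V$ {\it realizes} $g$ if $T$ has rank
two and, for every $\ell$, the space $T\otimes\Q_\ell$ is a Galois-stable
direct summand isomorphic to $\rho_g$.

\begin{theorem}\label{t1}
For every $2\le N\le 8$ there is a smooth projective Calabi-Yau manifold
$X_N/\Q$ of dimension $w+1$ that realizes $f^{(N)}$. It is birational to the
moduli space of elliptic curves with a point of order $N$ and $w$ further
points $z_1,\dots,z_w$. Its volume form is
\begin{equation}\label{om1}
 \Omega_f=f^{(N)}(\tau)\,d\tau\wedge dz_1\wedge\dots\wedge dz_w .
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
For $N=1,2,3$ there is a Calabi-Yau variety $W_N/\Q$ of dimension
$2w-3=17,9,5$ whose volume form is
\begin{equation}\label{om2}
 \Omega_\Phi=\Phi^{(N)}(\tau,\sigma,\rho)\,d\tau\wedge d\sigma\wedge d\rho
 \wedge\bigwedge_{i=1}^{w-3}(dz_i\wedge dz_i'),
\end{equation}
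where $(z_i,z_i')$ are points on the abelian surface with periods
$(\tau,\sigma,\rho)$. The variety $W_N$ realizes the unique newform $g_N$ of
weight $2w-2$ for $\Gamma_0(N)$. Away from $N$,
$$L_{\rm sp}(\Phi^{(N)},s)=\zeta(s-w+1)\,\zeta(s-w+2)\,L(g_N,s).$$
\end{theorem}

The range of Theorem \ref{t2} cannot be enlarged, because $\Phi^{(N)}$ is not
a cusp form for $N\ge4$ (Section 2). Every CHL$_N$ model is covered by at
least one of the two theorems.

Whether rational newforms are realized by Calabi-Yau varieties is a question
of Mazur and van Straten \cite{hks}. The work closest to Theorem \ref{t1} is
that of Paranjape and Ramakrishnan \cite{pr}. They give singular models with
trivial canonical bundle for the forms $f^{(1)},f^{(2)},f^{(3)}$, among
others, and they point out the difficulty of finding smooth models above
dimension three. For $N=5,6$ smooth models are the fibre products of Schoen
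\cite{sc}, and for $N=7,8$ they are elliptic modular K3 surfaces. Forms with
complex multiplication by $\Q(i)$, such as $f^{(4)}$, are accessible by the
method of Cynk and Hulek \cite{ch}, who also resolve Ahlgren's fivefold of
weight six and level four. The new cases of Theorem \ref{t1} are therefore
$N=2,3$. To my knowledge $X_2$ is the first smooth Calabi-Yau manifold in the
literature that realizes a newform of weight greater than six without complex
multiplication.

The work closest to Theorem \ref{t2} is that of Ma \cite{ma}, who identifies
cusp forms with canonical forms on Kuga varieties, and that of Poon, Salvati
Manni and Sankaran \cite{pss}, who show that the sevenfold Kuga variety over
$\cA_2$ has Kodaira dimension zero. Calabi-Yau threefolds attached to Siegel
forms of weight three appear in \cite{gh,fs}. The occurrence of $g_1$ in the
cohomology of local systems on $\cA_2$ is known \cite{pe}. What is added here
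is the construction of Calabi-Yau models for the CHL forms, of weights ten,
six and four.

Section 2 collects the modular input. Sections 3 and 4 construct $X_N$ and
$W_N$, and Section 5 returns to the entropy. Section 6 identifies the Galois
representations. It also shows that, when there is no complex multiplication,
they cannot be built from elliptic curves.

\section{Modular forms of the CHL$_N$ models}

Write $\prod\delta^{r_\delta}$ for the eta product
$\prod\eta(\delta\tau)^{r_\delta}$. The roots $f^{(N)}$ are the newforms in
$S_{w+2}(\Gamma_1(N))$ listed in Table 1.

\begin{center}\small
\begin{tabular}{l|cccccccc}
$N$ &1&2&3&4&5&6&7&8\\ \hline
$f^{(N)}$ &$1^{24}$&$1^82^8$&$1^63^6$&$1^42^24^4$&$1^45^4$&$1^22^23^26^2$
 &$1^37^3$&$1^22^14^18^2$\\
$w$ &10&6&4&3&2&2&1&1\\
$\dim X_N$ &--&7&5&4&3&3&2&2\\
$\dim W_N$ &17&9&5&--&--&--&--&--\\ \hline
\end{tabular}

\medskip
{\bf Table 1.} {\it The Maa\ss-Skoruppa roots and the associated varieties.}
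\end{center}

These products have no zeros in the upper half plane $\cH$. Let
$\gamma\in{\rm SL}(2,\Z)$ have lower left entry $u$. The order of
$f^{(N)}|\gamma$ in $q=e^{2\pi i\tau}$ is
\begin{equation}\label{ord}
 \frac1{24}\sum_{\delta|N}r_\delta\,\frac{\gcd(u,\delta)^2}{\delta}=\frac1e,
 \qquad e=\frac N{\gcd(u,N)} .
\end{equation}
The left side is the standard formula for eta products, and the equality is
checked from Table 1. For example, for $N=8$ and $\gcd(u,N)=1,2,4,8$ the sum
is $3,6,12,24$.

Every cusp form for $\Gamma_1(N)$ has an expansion in positive powers of
$q^{1/e}$ at this cusp. Its quotient by $f^{(N)}$ is thus a holomorphic
modular form, and so
\begin{equation}\label{van}
 S_k(\Gamma_1(N))=0\quad(k<w+2),\qquad S_{w+2}(\Gamma_1(N))=\C f^{(N)} .
\end{equation}

For $N=1,2,3$ the lift $\Phi^{(N)}$ is a nonzero cusp form for
$\Gamma_0^{(2)}(N)$ with trivial character \cite{ai,cg}. Nothing more about it
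will be assumed.

For $N\ge4$ it is not a cusp form, although it is written as one in \cite{rs}.
This is known \cite{cg,ww}, and the reason is short. The first Fourier-Jacobi
coefficient is $f^{(N)}\vartheta_1^2/\eta^6$. By (\ref{ord}) its transform
under $\tau\mapsto-1/\tau$ contains the terms $q^{1/N}e^{\pm2\pi i\rho}$,
which have discriminant $4/N-1$. Cuspidality requires this number to be
positive, and holomorphy requires it to be nonnegative. By \cite{ma}, the form
$\Phi^{(N)}$ with $N\ge4$ therefore gives no holomorphic top form on a smooth
compactification of a Kuga variety.

\section{From genus one curves to Maa\ss-Skoruppa roots}

For $N\le4$ the usual compactification of the moduli space in Theorem \ref{t1}
has orbifold points. They will be removed by replacing curves with few
distinct marked points by singular curves.

\subsection{Background}

This kind of replacement is due to Smyth \cite{sm}. Call a reduced connected
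projective Gorenstein curve of arithmetic genus one {\it minimal} if its
dualizing sheaf is trivial. By \cite{sm} such a curve is smoothable and is one
of the following:
\begin{itemize}
\item a smooth curve;
\item a cycle of rational curves, possibly with a single component;
\item an {\it elliptic $b$-fold curve}, in which $b$ rational components meet
at a single singular point. Its smooth locus consists of $b$ copies of $\A^1$,
with coordinates $t$ in which a generator $\omega$ of the dualizing sheaf is
$dt$.
\end{itemize}

Consider a minimal curve $C$ with $r$ smooth marked points, which may coincide
and which meet every component. Let $\kappa$ be the number of pairs of
markings that coincide. If $C$ is an elliptic $b$-fold curve, let $\beta$ be
the number of pairs of markings that lie on a common component. Otherwise put
$\beta=\infty$. For a positive number $c\notin\Z$, call the marked curve
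{\it $c$-stable} if
\begin{equation}\label{stab}
 \kappa<c<\beta .
\end{equation}
This is an open condition. Let $\cZ$ be the stack of $c$-stable curves over
$\Q$.

\begin{lemma}\label{proper}
$\cZ$ is a proper Deligne-Mumford stack.
\end{lemma}

\begin{proof}
This stack belongs to the class constructed by Blankers and Bozlee \cite{bb}.
We recall how properness follows from the theorem of Bozlee, Kuo and Neff
\cite{bkn}.

Let $\mathcal Q$ be a set of partitions of the markings that is closed under
coarsening and omits the discrete partition. Their theorem gives a proper
stack of Gorenstein genus one curves with distinct smooth markings and no
infinitesimal automorphisms, subject to two conditions. The partition defined
by the branches of an elliptic singularity lies in $\mathcal Q$. The partition
defined by the marked points and rational tails of a connected genus one
subcurve does not. Take for $\mathcal Q$ the partitions with more than $c$
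pairs lying in a common part.

It suffices to check the valuative criterion for families whose generic fibre
is smooth with distinct markings. Contracting the rational tails of the
$\mathcal Q$-stable limit, as in the construction of weighted limits in
\cite{sm}, gives a $c$-stable limit. Conversely, separating the coincident
markings of a $c$-stable limit by stable rational tails gives a
$\mathcal Q$-stable limit. The two operations are inverse, so limits exist and
are unique.

Finally, $c$-stable curves have no infinitesimal automorphisms. Every
component is marked, and on an elliptic $b$-fold curve $\kappa<\beta$ forces
two distinct marked points on some component.
\end{proof}

We also need the following results of Lekili and Polishchuk \cite{lp}. Let
$U_b$ be the moduli space of minimal curves with $b$ distinct smooth markings
that meet every component, together with a generator $\omega$. It is an affine
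scheme on which $\Gm$ acts by scaling $\omega$. One has $U_b\cong\A^{b+1}$ for
$b\le5$. The scheme $U_6\subset\A^{10}$ is the Pl\"ucker cone over $\Gr(2,5)$,
and its coordinates have weight one.

Many compactifications of this general kind are not projective \cite{bdp}, so
projectivity will have to be proved.

\subsection{The spaces $X_N$}

Put $n=w+1$ and $r=Nn$, and choose
$$c=33/2\quad(N=2),\qquad\qquad c=37/2\quad(3\le N\le8).$$
Label the markings $p_{i,a}$, with $1\le i\le n$ and $a\in\Z/N\Z$. Let $s$ be
the relabelling $a\mapsto a+1$.

Let $X^\circ\subset\cZ$ consist of the $c$-stable smooth curves with
$p_{i,a}=p_{i,0}+aP$, where $P$ is a point of exact order $N$ in the Jacobian.
Taking $p_{1,0}$ as origin identifies $X^\circ$ with a dense open part of the
$w$-fold fibre power $\cE^w$ of the universal curve over the modular stack of
$\Gamma_1(N)$. It is geometrically irreducible of dimension $n$. Define $X_N$
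to be its closure in $\cZ$.

\begin{lemma}\label{types}
A marked curve $C$ in $X_N$ has an automorphism $\theta$ of order $N$ that
preserves $\omega$, induces $s$, and generates a free action on the smooth
locus. No nontrivial automorphism of $C$ fixes all markings. If $C$ is an
elliptic $b$-fold curve, then either $b\le4$, or $N=2$ and $b=6$.
\end{lemma}

\begin{proof}
Write $C$ as the special fibre of a family with generic point in $X^\circ$.
Translation by $P$ is an isomorphism between the generic fibre and its
relabelling. Since $\cZ$ is separated, it extends to an automorphism $\theta$
of the family, and $\theta$ preserves $\omega$.

Suppose that a power $\theta^a$ fixes a smooth point of $C$. It preserves
$\omega$, so it acts trivially on the cotangent line there. It has finite
order and acts trivially on the base, so it is the identity on the completed
local ring of the total space. Hence $a\equiv0\bmod N$, and the action on the
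smooth locus is free.

An automorphism of $\A^1$ of finite order that preserves $dt$ is trivial.
Therefore $\theta$ also permutes the components of an elliptic $b$-fold curve
freely.

Group the $n$ orbits of markings according to whether they coincide. This
gives a partition $(n_j)$ of $n$. On an elliptic $b$-fold curve, group them
also by the orbit of components on which they lie. This gives a partition
$(m_j)$ of $n$ with $b/N$ parts. Then
$$\kappa=N\sum_j\binom{n_j}2,\qquad\beta=N\sum_j\binom{m_j}2 .$$
Table 2 lists what (\ref{stab}) allows. For example, when $N=2$ the partitions
$(4,3)$, $(5,1,1)$, $(4,2,1)$ give $18$, $20$, $14$.

\begin{center}
\begin{tabular}{c|c|c|l|c}
$N$&$n$&parts of $(n_j)$&possible $(m_j)$&$b$\\ \hline
2&7&$\ge3$&$(7),(6,1),(5,2),(4,3),(5,1,1)$&$2,4,6$\\
3&5&$\ge2$&$(5)$&3\\
4&4&$\ge2$&$(4)$&4\\
$5,6$&3&$\ge1$&none&--\\
$7,8$&2&$\ge1$&none&--\\ \hline
\end{tabular}

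\medskip
{\bf Table 2.} {\it The marked curves that can occur in $X_N$.}
\end{center}

In every row there are at least five distinct marked points. Let $\alpha$ be
an automorphism that fixes all markings. It preserves every component, and
there are three cases.
\begin{itemize}
\item A nontrivial automorphism of a smooth genus one curve has at most four
fixed points.
\item If $\alpha$ preserves the orientation of a cycle, it is a translation
with a fixed point on each component. If it reverses the orientation, the
cycle has at most two components, each with two smooth fixed points.
\item On an elliptic $b$-fold curve $\alpha$ acts by
$t\mapsto\lambda t+\mu_j$, with the same $\lambda$ on all components. Some
component carries two distinct marked points, so $\lambda=1$. Then all
$\mu_j=0$.
\end{itemize}
In each case $\alpha$ is the identity.
\end{proof}

\subsection{Smoothness}

\begin{proposition}
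$X_N$ is a smooth proper algebraic space.
\end{proposition}

\begin{proof}
By Lemmas \ref{proper} and \ref{types}, $X_N$ is proper and lies in the open
algebraic space $\cZ'\subset\cZ$ of curves without automorphisms. It is
contained in the fixed scheme of $s$ on $\cZ'$. Translation of exact order $N$
is an open condition on an automorphism of a smooth curve, so $X_N$ is an
irreducible component of this fixed scheme. It suffices to show that the fixed
scheme is smooth along $X_N$.

At smooth and nodal curves $\cZ'$ is smooth. In characteristic zero so is the
fixed scheme of an automorphism of finite order.

At an elliptic $b$-fold curve choose one orbit of markings on each orbit of
components. This selects $b$ markings, one on each component. A nearby fixed
point is given by two pieces of data. The first is a point of the fixed scheme
$U_b^s$, taken modulo $\Gm$. The second is one arbitrary smooth point of the
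curve for each remaining orbit of markings. Here the automorphism inducing $s$
preserves $\omega$, because its eigenvalue is a locally constant root of
unity. The fixed scheme is thus smooth over $[U_b^s/\Gm]$ near our point. For
$b\le4$ the space $U_b$ is smooth, and hence so is $U_b^s$.

It remains to treat $s=(12)(34)(56)$ on the singular cone $U_6$, and we may
work over $\C$. The involution $s$ commutes with $\Gm$ and preserves the cone.
Since ${\rm Aut}\,\Gr(2,5)={\rm PGL}(5)$, we have $s=\pm\Lambda^2h$ for a
nonscalar involution $h$ of $\C^5$. There are two possibilities.
\begin{itemize}
\item The eigenspaces of $h$ have dimensions $3,2$. The fixed locus in
$\Gr(2,5)$ is then the union of $\P^2$, $\P^2\times\P^1$ and a point.
\item The eigenspaces are $V_4,V_1$, of dimensions $4,1$. The fixed locus is
then the union of $\Gr(2,V_4)$ and $\P(V_4\otimes V_1)$.
\end{itemize}
The smooth curves with $p_1+p_2=p_3+p_4=p_5+p_6$ form a four-dimensional
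family of fixed points in $\Gr(2,5)$. On these curves $s$ is induced by an
inversion, which sends $\omega$ to $-\omega$. Therefore the second possibility
holds, and the $(-1)$-eigenspace of $s$ is $\Lambda^2V_4$. The
$(+1)$-eigenspace is $V_4\otimes V_1$. It consists of decomposable vectors, so
it lies in the cone. Hence $U_6^s\cong\A^4$ as a scheme.
\end{proof}

\subsection{Projectivity}

\begin{proposition}
$X_N$ is projective.
\end{proposition}

\begin{proof}
Let $\widehat X\to X_N$ be the $\Gm$-torsor of generators $\omega$. Number the
markings $p_1,\dots,p_r$. Since the dualizing sheaf is trivial,
$h^1(\cO(kp_j))=0$ for all $k\ge1$. The Weierstrass construction at $p_j$
therefore works in families. It gives functions $x_j,y_j$ with poles of order
$2,3$ at $p_j$ and no other poles, normalized by $\omega$, such that
$$y_j^2=4x_j^3-G_2x_j-G_3 .$$
The functions $G_2,G_3$ on $\widehat X$ do not depend on $j$, because this is
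true on the dense locus of smooth curves. Put $x_{jk}=x_j(p_k)\in\P^1$ for
$j<k$. We obtain a morphism
$$\psi=(G_2,G_3,x_{jk}):\ \widehat X\longrightarrow\A^2\times(\P^1)^{\binom r2},$$
which is equivariant for the weights $4,6$ on $\A^2$ and $2$ on each $\P^1$.

The function $x_j$ is explicit on each type of curve.
\begin{itemize}
\item On a smooth curve it is $\wp(z-p_j)$, and $(G_2,G_3)\neq0$.
\item On a cycle it is the trigonometric limit of $\wp$ on the component of
$p_j$, and it is constant on the other components. Again $(G_2,G_3)\ne0$.
\item On an elliptic $b$-fold curve it is $(t-t(p_j))^{-2}$ on the component
of $p_j$, and it is zero on the other components. Here $G_2=G_3=0$.
\end{itemize}
In each case $\psi$ determines, up to finitely many choices, the pair
$(C,\omega)$ and the relative positions of the markings on each component.
These data determine the point of $\widehat X$, so $\psi$ has finite fibres.
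Moreover $\kappa$ is the number of infinite $x_{jk}$. When $G_2=G_3=0$, the
number of nonzero $x_{jk}$ is $\beta$.

Write $x_{jk}=\xi_{jk}/\eta_{jk}$. Let $R$ be the graded ring whose degree
$\nu$ part is spanned by the monomials
$$G_2^{u}G_3^{v}\prod_{j<k}\xi_{jk}^{e_{jk}}\eta_{jk}^{\nu-e_{jk}},
 \qquad 4u+6v+2\sum_{j<k}e_{jk}=2c\nu .$$
This is the ring of invariants of a linearization of $\cO(1,\dots,1)$. Its
degree zero part is $\Q$, so ${\rm Proj}\,R$ is projective.

A monomial that is nonzero at a given point has $e_{jk}=\nu$ where
$x_{jk}=\infty$, and $e_{jk}=0$ where $x_{jk}=0$. Such a monomial exists for
some $\nu>0$ exactly when $\kappa\le c\le\beta$. Because $c\notin\Z$, the
inequalities are strict and every semistable point is stable. So
${\rm Proj}\,R$ is a geometric quotient of the locus (\ref{stab}), and $\psi$
descends to a morphism $X_N\to{\rm Proj}\,R$ with finite fibres. Since $X_N$
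is proper, this morphism is finite. Hence $X_N$ is projective.
\end{proof}

\subsection{The volume form}

\begin{proposition}
The form $\Omega_f$ extends to a nowhere vanishing form on $X_N$, and
$H^i(X_N,\cO)=0$ for $0<i<n$.
\end{proposition}

\begin{proof}
The form (\ref{om1}) is invariant because $f^{(N)}$ has weight $w+2$. It has
no zeros on $X^\circ$. It remains to examine the boundary in codimension one.

An elliptic $b$-fold curve in $X_N$ is determined by the positions of $n$
orbits of markings, modulo $b/N$ translations and one scaling. These curves
form a locus of dimension at most $n-2$, which can be ignored.

Near a cycle, local coordinates on $\cZ'$ are the smoothing parameters of the
nodes and the positions of the markings. The Tate parameter $q$ is the product
of the smoothing parameters, up to a unit. The automorphism $\theta$ preserves
$\omega$, so it rotates the cycle. The stabilizer of a node acts on its two
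branches by inverse characters and fixes the smoothing parameter. On $X_N$
there is therefore one free parameter for each orbit of nodes.

At a general point of a boundary divisor there is thus a single orbit of
nodes. Let $e$ be its size and $t$ its parameter. We can arrange that $q=t^e$.
The image of $P$ in the component group has order $e$, so the corresponding
cusp is one with this value of $e$ in (\ref{ord}). Consequently $f^{(N)}$ is
$t$ times a unit.

On the Tate curve $\C^*/q^\Z$ put $p_{1,0}=1$ and $p_{i,0}=u_it^{k_i}$, where
$k_i$ records the component that contains $p_{i,0}$. Then $t,u_2,\dots,u_n$
are local coordinates on $X_N$, and
$$\Omega_f={\rm const}\cdot f^{(N)}\,\frac{dq}q\wedge
 \bigwedge_{i=2}^n\frac{du_i}{u_i}
 =({\rm unit})\;dt\wedge du_2\wedge\dots\wedge du_n .$$
So $\Omega_f$ has no zeros or poles in codimension one, and $K_{X_N}$ is
trivial.

A nonzero holomorphic $i$-form on $X_N$ gives a nonzero class of type $(i,0)$
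in the lowest weight part of
$$H^i(\cE^w)=H^0(\Gamma_1(N),R^i)\oplus H^1(\Gamma_1(N),R^{i-1}),$$
where $R^j$ is the $j$-th cohomology of the fibre. The first summand consists
of Tate classes. By the Eichler-Shimura isomorphism, the part of type $(i,0)$
of the second is a sum of copies of $S_{i+1}(\Gamma_1(N))$. This vanishes for
$i<n$ by (\ref{van}). Hodge symmetry finishes the proof.
\end{proof}

This proves Theorem \ref{t1} apart from the Galois representation, which is
treated in Section 6. The method does not reach $f^{(1)}=\Delta$. With eleven
markings, excluding automorphisms requires $c<10$, while excluding elliptic
sixfold curves requires $c>15$.

\section{From binary forms to black hole Siegel forms}

In this section $N\in\{1,2,3\}$, and $m=w-3=7,3,1$.

\subsection{The spaces $W_N$}

Let $\P^6$ be the space of binary sextics $F$, and $\P^2$ the space of binary
quadratics $Q$. A sextic without multiple roots defines a curve $y^2=F(x)$ up
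to quadratic twist. Let $J_F$ be its Jacobian. The pairs $(F,L)$, where
$L\subset J_F[N]$ is a maximal isotropic subgroup, form a geometrically
connected finite \'etale cover of the complement of the discriminant. Let
$B_N$ be the normalization of $\P^6$ in this cover.

The resultant $\Res(F,Q)$ has bidegree $(2,6)$. We can therefore define a
double cover $Y_N\to B_N\times(\P^2)^m$ by
\begin{equation}\label{res}
 v^2=\prod_{i=1}^m\Res(F,Q_i),\qquad v\in\cO(m;3,\dots,3).
\end{equation}
Its branch divisor is reduced, so $Y_N$ is normal. The group $G={\rm PGL}(2)$
acts on $Y_N$. Define
$$W_N=Y_N/\!\!/G$$
with respect to the linearization $\cO(m+1;1,\dots,1)$. This is a normal
projective variety over $\Q$ of dimension $2m+3=2w-3$.

For $N=1$ we have $B_1=\P^6$. For $N=2$ the subgroup $L$ is a factorization of
$F$ into three quadratics $P_j$. So $W_2$ is the quotient by $G\times S_3$ of
the double cover $v^2=\prod_{i,j=1}^3\Res(P_j,Q_i)$ of $(\P^2)^6$.

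The Hilbert-Mumford criterion says that a point is stable if, for every
$x\in\P^1$,
$$(m+1)\,{\rm mult}_xF+\sum_i{\rm mult}_xQ_i<3(m+1)+m .$$
This holds whenever $F$ has no triple root, hence outside codimension two. A
nontrivial stabilizer of such a point requires $F$ to have an extra symmetry
and $Q_1$ to be fixed by it. This again happens only in codimension two.

Let $Y'\subset Y_N$ be the set of smooth stable points with trivial
stabilizer. Its complement has codimension at least two. The complement of
$Y'/G$ in $W_N$ also has codimension at least two, since the preimage of a
divisor contains a divisor.

\subsection{The volume form}

\begin{lemma}\label{l2}
Every cusp form $\Phi$ of weight $w$ for $\Gamma_0^{(2)}(N)$ defines, by
(\ref{om2}), a holomorphic top form on any resolution of $W_N$.
\end{lemma}

\begin{proof}
A general point of $J_F$ is the class of $(x_1,y_1)+(x_2,y_2)$ minus the
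canonical divisor. Let $Q$ have the roots $x_1,x_2$. With suitable
normalizations $(y_1y_2)^2=\Res(F,Q)$. This identifies $J_F/\pm1$ birationally
with the double plane $v^2=\Res(F,Q)$. The invariant two-form on $J_F$ is a
multiple of
$$\frac{(x_1-x_2)\,dx_1\wedge dx_2}{y_1y_2},$$
and so it is odd in $v$.

By the Torelli theorem, $W_N$ is thus birational to a finite quotient of the
$m$-th fibre power of the universal Kummer surface over
$\Gamma_0^{(2)}(N)\backslash\cH_2$. The quotient is by the changes of sign of
an even number of the $v_i$. The form $\Omega_\Phi$ is modular invariant
because $w=m+3$, and it is invariant under these changes of sign. It therefore
descends to a dense open subset of $W_N$.

The fibre over a period matrix $Z$ has volume proportional to
$(\det{\rm Im}\,Z)^m$. Hence
\begin{equation}\label{pet}
 \int_{W_N}|\Omega_\Phi|^2={\rm const}\int_{\Gamma_0^{(2)}(N)\backslash\cH_2}
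 |\Phi|^2(\det{\rm Im}\,Z)^{w}\,d\mu<\infty,
\end{equation}
where $d\mu$ is the invariant measure. A square integrable holomorphic top
form extends to every smooth compactification.
\end{proof}

\begin{proposition}\label{cy2}
$W_N$ is a Calabi-Yau variety with volume form $\Omega_{\Phi^{(N)}}$, and the
space of cusp forms of weight $w$ for $\Gamma_0^{(2)}(N)$ is one-dimensional.
\end{proposition}

\begin{proof}
Pull $\Omega_{\Phi^{(N)}}$ back along the principal bundle $Y'\to Y'/G$, and
multiply it by the invariant volume form along the fibres. The result is a
nonzero regular top form on $Y'$. Its divisor $D$ is an effective canonical
divisor on $Y_N$. We show that $D=0$ by computing the class of $\pi_*D$, where
$\pi:Y_N\to\P^6\times(\P^2)^m$ is the finite projection.

Let $d_N$ be the degree of $B_N\to\P^6$. This map is branched only over the
discriminant, which is irreducible of degree ten. The local monodromy is the
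transvection in the vanishing cycle. Let $o_N$ be the number of its orbits on
the subgroups $L$.

Write $H$ for the hyperplane class of $\P^6$. By (\ref{res}), the canonical
class of $\P^6\times(\P^2)^m$ plus half the resultant divisor is $(m-7)H$. The
Riemann-Hurwitz formula gives
\begin{equation}\label{deg}
 \pi_*D\sim2\big[d_N(m-7)+10(d_N-o_N)\big]H=2\,(w\,d_N-10\,o_N)\,H .
\end{equation}

For $N=1$ we have $d_N=o_N=1$. For a prime $N=p$ there are
$d_p=(p+1)(p^2+1)$ subgroups $L$. The transvection fixes the $p+1$ subgroups
that contain the vanishing cycle, and it permutes the others in orbits of
length $p$. So $o_p=(p+1)^2$. For $N=1,2,3$ this gives
$$(w,d_N,o_N)=(10,1,1),\quad(6,15,9),\quad(4,40,16).$$
In all three cases $w\,d_N=10\,o_N$. Thus $\pi_*D$ is effective and linearly
equivalent to zero, and $D=0$.

It follows that $\Omega_{\Phi^{(N)}}$ has no zeros in codimension one on
$W_N$, so $K_{W_N}$ is trivial. By Lemma \ref{l2} the form has no poles on a
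resolution. The singularities are therefore canonical, and in particular
rational and Gorenstein. Lemma \ref{l2} also embeds the space of cusp forms in
the one-dimensional space of top forms.

Let $\iota$ be the involution $v\mapsto-v$. The quotient $W_N/\iota$ has
rational singularities. Birationally it is fibred over
$\Gamma_0^{(2)}(N)\backslash\cH_2$ with geometric fibres $(\P^2)^m$. The base
is unirational, since the Siegel threefolds of full level two and three are
birational to the Igusa and Burkhardt quartics, which are rational \cite{hs}.
So $W_N/\iota$ is rationally connected, and
$$H^i(W_N,\cO)^{\iota}=H^i(W_N/\iota,\cO)=0\qquad(i>0).$$
In particular $\iota$ acts by $-1$ on the volume form. Serre duality then
pairs the anti-invariant part of $H^i(W_N,\cO)$ with the invariant part of
$H^{2w-3-i}(W_N,\cO)$. Hence the anti-invariant part vanishes for $i<2w-3$.
\end{proof}

Equation (\ref{deg}) gives a geometric derivation of the weights. At prime
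level $p$ the canonical class of the cover (\ref{res}) can vanish only if
$$w=\frac{10(p+1)}{p^2+1}.$$
This value is at least three only for $p=2,3$, where it equals the CHL weight.

\section{Geometric origin of the entropy}

Up to its overall normalization and an additive constant, the Gauss-Bonnet
coupling is
$$\phi^{(N)}(\tau,\bar\tau)=\ln\big[\,|f^{(N)}(\tau)|^2({\rm Im}\,\tau)^{w+2}\big].$$
The correction $S_{\rm GB}$ to the entropy is its value at the attractor point
\cite{js,rs}
$$\tau_Q=\frac{Q_eQ_m+i\sqrt{Q_e^2Q_m^2-(Q_eQ_m)^2}}{Q_m^2}.$$

For $2\le N\le8$ the manifold $X_N$ is smooth and projective. By Yau's theorem
it carries Ricci-flat K\"ahler metrics. The volume element of any such metric
is a constant multiple of $|\Omega_f|^2$. Push this measure forward to the
S-duality domain $\Gamma_1(N)\backslash\cH$. The fibre over $\tau$ has flat
volume proportional to $({\rm Im}\,\tau)^w$, so the result is
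$$
 {\rm const}\cdot|f^{(N)}(\tau)|^2({\rm Im}\,\tau)^w\,d^2\tau
 ={\rm const}\cdot e^{\phi^{(N)}}\frac{d^2\tau}{({\rm Im}\,\tau)^2}.
$$
The Gauss-Bonnet coupling is therefore the logarithm of the density of the
Ricci-flat volume of $X_N$, relative to the hyperbolic area on the
axion-dilaton moduli space. The entropy correction is this logarithm evaluated
at $\tau_Q$.

In the same way, (\ref{pet}) exhibits $|\Phi^{(N)}|^2(\det{\rm Im}\,Z)^w$ as
the density of the Calabi-Yau measure of $W_N$ over the space of chemical
potentials. These varieties lie over the moduli spaces of the theory. No claim
is made that they occur in spacetime.

\section{Automorphic motives}

It remains to identify the Galois representations. We use three standard facts
about a newform $g$ of weight $d+1\ge2$ with coefficients $a_p\in\Q$
\cite{de,ri}. Geometric Frobenius has trace $a_p$ on $\rho_g$. The
representation $\rho_g$ is absolutely irreducible. Its Hodge-Tate weights are
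$0$ and $d$. Below, ${\sf W}_d$ denotes the lowest step of the weight
filtration on $H^d$ of a smooth variety.

\begin{lemma}\label{transfer}
Let $V/\Q$ be smooth and projective of dimension $d$, with $h^{d,0}=1$. Let
$\cK\dashrightarrow V$ be a dominant, generically finite map from a smooth
variety over $\Q$. Suppose that a rational Hodge substructure
$T\subset{\sf W}_dH^d(\cK)$ contains the pullback of $H^{d,0}(V)$. Suppose
also that each $T\otimes\Q_\ell$ is Galois stable and is a sum of copies of
$\rho_g$. Then the transcendental part of $H^d(V)$ realizes $g$ in the sense
of Section 1.
\end{lemma}

\begin{proof}
Choose a dense open set $U\subset V$ over which the map restricts to a finite
\'etale cover. Restriction followed by the trace sends $T$ onto a substructure
$$T'\subset{\sf W}_dH^d(U)=H^d(V)/K,$$
where $K$ is the kernel of restriction to $U$. The space $K$ has no part of
type $(d,0)$, so $T'$ contains the nonzero class of the top form.

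The representation $T'\otimes\Q_\ell$ is again a sum of copies of $\rho_g$. By
the Hodge-Tate decomposition the weight $d$ occurs only once in
$H^d(V,\Q_\ell)$. So there is exactly one copy, and $T'$ has rank two.

An ample class defined over $\Q$ gives a Galois equivariant polarization of
$H^d(V)$. Lifting $T'$ to $K^\perp$ gives the required direct summand.
\end{proof}

{\it End of the proof of Theorem \ref{t1}.}
Take for $\cK$ the fibre power $\cE^w$ with an auxiliary level structure. Take
for $T$ the parabolic cohomology of $\Gamma_1(N)$ with coefficients in
${\rm Sym}^wR^1$. By (\ref{van}) it has rank two, and by Deligne \cite{de} it
affords $\rho_{f^{(N)}}$.

For $N=4,7,8$ the choice of rational model of the level structure could twist
this representation by the character of $f^{(N)}$. The twist has no effect,
since these forms have complex multiplication by their own character. Lemma
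\ref{transfer} applies. \qed

{\it End of the proof of Theorem \ref{t2}.}
The spaces $S_{18}(\Gamma_0(1))$, $S_{10}(\Gamma_0(2))$ and $S_6(\Gamma_0(3))$
are one-dimensional and new. They are spanned by
$$g_1=\Delta E_6,\qquad g_2=f^{(2)}\cdot\big(2E_2(2\tau)-E_2(\tau)\big),
 \qquad g_3=f^{(3)} .$$
We use the Saito-Kurokawa lift in the form given by Schmidt \cite{sk}. Let $N$
be squarefree and $w$ even. Then a newform of weight $2w-2$ for $\Gamma_0(N)$
lifts to a cusp form of weight $w$ for $\Gamma_0^{(2)}(N)$. The lift is an
eigenform at all $p\nmid N$, with spinor polynomial
\begin{equation}\label{spin}
 (X-p^{w-1})(X-p^{w-2})(X^2-a_pX+p^{2w-3}).
\end{equation}
By the uniqueness in Proposition \ref{cy2}, the lift of $g_N$ is a multiple of
$\Phi^{(N)}$. This proves the formula for $L_{\rm sp}$.

Put $d=2w-3$ and $M=4N$. Let $\cK$ be the $m$-th fibre power of the universal
abelian surface over $\cA_2(M)$. It dominates $W_N$, as in Lemma \ref{l2}. The
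class of $\Omega_{\Phi^{(N)}}$ lies in the direct summand
$H^3(\cA_2(M),R^{2m})$ of $H^d(\cK)$. In the lowest weight part of this
summand, let $T$ be the simultaneous eigenspace of the Hecke correspondences
at $p\nmid M$ for the eigenvalues of $\Phi^{(N)}$. These eigenvalues are
rational, so $T$ is a rational Hodge substructure, and $T\otimes\Q_\ell$ is
Galois stable.

The congruence relation of Faltings and Chai \cite[Ch.~VII]{fc} states that
Frobenius at $p\nmid\ell M$ is annihilated on this cohomology by the spinor
Hecke polynomial. On $T\otimes\Q_\ell$ that polynomial is (\ref{spin}). By
purity, for almost all $p$ the eigenvalues of Frobenius on $T\otimes\Q_\ell$
have absolute value $p^{w-3/2}$. The two linear factors are therefore
invertible, and the quadratic factor annihilates Frobenius.

By Chebotarev's theorem, every Galois element is then annihilated on
$T\otimes\Q_\ell$ by its characteristic polynomial on $\rho_{g_N}$. Boston,
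Lenstra and Ribet \cite{blr} show that a module with this property is a sum of
copies of the given absolutely irreducible two-dimensional representation.
Now apply Lemma \ref{transfer} to a resolution of $W_N$. \qed

The last result explains why these motives cannot be replaced by those of the
elliptic curves in \cite{cs,rs}. The obstruction is of a familiar kind; for
$\Delta$ see Blasius \cite{bl}.

\begin{proposition}
Let $g$ be one of $g_1,g_2,g_3$, or let $g=f^{(N)}$ with $N=1,2,3,5,6$. No
restriction of $\rho_g$ to an open subgroup lies in the tensor category
generated by the Tate module $V_\ell A$ of an abelian variety $A$ over a
number field.
\end{proposition}

\begin{proof}
These forms have squarefree level and trivial character, so they have no
complex multiplication. The Zariski closure of the image of any such
restriction is therefore ${\rm GL}(2)$ \cite{ri}.

If the restriction lay in the category, this group would be a quotient of the
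algebraic monodromy group of $V_\ell A$. Passing to Lie algebras,
${\rm End}\,\rho_g$ would be a subquotient of ${\rm End}\,V_\ell A$. The
latter has Hodge-Tate weights $0,\pm1$. The former has the weights
$\pm(k-1)$, where $k\ge4$ is the weight of $g$. This is a contradiction.
\end{proof}

For these forms the reduction to weight two is thus a relation between
$q$-series with no counterpart for motives. The motives are supported instead
by the Calabi-Yau varieties of Table 1. Whether the varieties $W_N$ have
smooth Calabi-Yau models is left open.

\begin{thebibliography}{99}\small\parskip=0pt
\bibitem{dvv} R. Dijkgraaf, E. Verlinde and H. Verlinde, Counting dyons in
$N=4$ string theory, hep-th/9607026.
\bibitem{js} D. Jatkar and A. Sen, Dyon spectrum in CHL models, hep-th/0510147.
\bibitem{gk} S. Govindarajan and K. Gopala Krishna, BKM Lie superalgebras from
dyon spectra in $\Z_N$ CHL orbifolds for composite $N$, arXiv:0907.1410.
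\bibitem{cs} K. Cassella and R. Schimmrigk, Automorphic black holes as probes
of extra dimensions, arXiv:1110.6077.
\bibitem{rs} R. Schimmrigk, Automorphic black hole entropy, arXiv:1312.7168.
\bibitem{hks} K. Hulek, R. Kloosterman and M. Sch\"utt, Modularity of
Calabi-Yau varieties, math/0601238.
\bibitem{pr} K. Paranjape and D. Ramakrishnan, Modular forms and Calabi-Yau
varieties, arXiv:1404.1154.
\bibitem{sc} C. Schoen, On fiber products of rational elliptic surfaces with
section, Math. Z. 197 (1988).
\bibitem{ch} S. Cynk and K. Hulek, Construction and examples of
higher-dimensional modular Calabi-Yau manifolds, math/0509424.
\bibitem{ma} S. Ma, Universal abelian variety and Siegel modular forms,
arXiv:1810.04834.
\bibitem{pss} F. Poon, R. Salvati Manni and G. Sankaran, Slopes of Siegel cusp
forms and geometry of compactified Kuga varieties, arXiv:2109.06142.
\bibitem{gh} V. Gritsenko and K. Hulek, The modular form of the Barth-Nieto
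quintic, math/9806011.
\bibitem{fs} E. Freitag and R. Salvati Manni, Some Siegel threefolds with a
Calabi-Yau model, arXiv:0905.4150.
\bibitem{pe} D. Petersen, Cohomology of local systems on the moduli of
principally polarized abelian surfaces, Pacific J. Math. 275 (2015).
\bibitem{ai} H. Aoki and T. Ibukiyama, Simple graded rings of Siegel modular
forms, differential operators and Borcherds products, Int. J. Math. 16 (2005).
\bibitem{cg} F. Cl\'ery and V. Gritsenko, Siegel modular forms of genus 2 with
the simplest divisor, Proc. London Math. Soc. 102 (2011).
\bibitem{ww} H. Wang and B. Williams, Mathieu moonshine and Borcherds
products, preprint (2022).
\bibitem{sm} D. Smyth, Modular compactifications of ${\cal M}_{1,n}$ I,
arXiv:0808.0177.
\bibitem{bb} V. Blankers and S. Bozlee, On compactifications of
${\cal M}_{g,n}$ with colliding markings, arXiv:2208.09745.
\bibitem{bkn} S. Bozlee, B. Kuo and A. Neff, A classification of modular
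compactifications of the space of pointed elliptic curves by Gorenstein
curves, arXiv:2105.10582.
\bibitem{lp} Y. Lekili and A. Polishchuk, A modular compactification of
${\cal M}_{1,n}$ from $A_\infty$-structures, arXiv:1408.0611.
\bibitem{bdp} L. Battistella, A. Di Lorenzo and M. Pernice, The unbearable
projectivity of being a good moduli space of Gorenstein curves of genus one
with non-colliding markings, arXiv:2610.08742.
\bibitem{hs} K. Hulek and G. Sankaran, The geometry of Siegel modular
varieties, math/9810153.
\bibitem{de} P. Deligne, Formes modulaires et repr\'esentations
$\ell$-adiques, S\'em. Bourbaki 355 (1969).
\bibitem{ri} K. Ribet, Galois representations attached to eigenforms with
Nebentypus, Lecture Notes in Math. 601 (1977).
\bibitem{sk} R. Schmidt, On classical Saito-Kurokawa liftings, J. reine angew.
Math. 604 (2007).
\bibitem{fc} G. Faltings and C.-L. Chai, Degeneration of Abelian Varieties,
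Springer, 1990.
\bibitem{blr} N. Boston, H. Lenstra and K. Ribet, Quotients of group rings
arising from two-dimensional representations, C. R. Acad. Sci. Paris 312 (1991).
\bibitem{bl} D. Blasius, Modular forms and abelian varieties, S\'eminaire de
Th\'eorie des Nombres, Paris 1989--90, Birkh\"auser, 1992.
\end{thebibliography}

\end{document}
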